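\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{From Zarankiewicz to Ramsey by a first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-0.5in}

\begin{abstract}
Conlon, Mattheus, Mubayi and Verstra\"ete showed that dense bipartite graphs avoiding a certain family $\mathcal{L}(F)$ yield lower bounds on the Ramsey number $r(F,t)$. We give a short, self-contained proof of their theorem, in which the expected number of independent sets in their random graph is bounded by one induction and one use of the Cauchy--Schwarz inequality. The proof works under a weaker degree hypothesis and gains a logarithmic factor in the conclusion, which carries over to their bounds on $r(C_5,t)$ and $r(C_7,t)$.
\end{abstract}

\section{Introduction}

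The Ramsey number $r(F,t)$ is the least $N$ for which each graph on $N$ vertices has either a copy of $F$ or $t$ pairwise non-adjacent vertices. Mattheus and Verstra\"ete~\cite{MaV} proved that $r(K_4,t)=\Omega(t^3/(\log t)^4)$, and Conlon, Mattheus, Mubayi and Verstra\"ete~\cite{CMMV} turned the method into a theorem for arbitrary $F$, whose input is a construction for a Zarankiewicz-type problem. Much more is now known when $F$ is a clique: Brada\v{c}~\cite{Br} found the power of $t$ for every fixed clique, and Chen~\cite{Ch} and Shangguan~\cite{Sh} found the order of $r(K_4,t)$. Those results rest on particular constructions. The purpose of this note is to simplify the proof of the general theorem.

\medskip

{\bf Main Result.} We need two definitions from~\cite{CMMV}. Call a list $F_1,\dots,F_h$ of bipartite subgraphs of $F$ a \emph{splitting} if none is edgeless, each edge of $F$ lies in exactly one of them, and no two share more than one vertex. The incidence graph of the splitting joins $i\in[h]$ to $x\in V(F)$ whenever $x\in V(F_i)$. A bipartite graph with parts $U$ and $V$ is \emph{$\mathcal{L}(F)$-free} if it contains no $C_4$ and no copy of such an incidence graph with $[h]$ in $U$ and $V(F)$ in $V$. It is an \emph{$(m,n,a,b)$-graph} if $|U|=m\le n=|V|$, the degrees in $V$ all equal $a$, and the degrees in $U$ all equal $b\ge a$. Logarithms are binary, and for real $t$ we read $r(F,t)$ as $r(F,\lfloor t\rfloor)$.

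\begin{theorem}\label{main}
Suppose that, for a graph $F$, there is an $\mathcal{L}(F)$-free $(m,n,a,b)$-graph with $n\ge2$ and $a\ge 16(\log n)^2$. Then, for $t=2^8n(\log n)^2/(ab)$,
\[
r(F,t)>\frac{bt}{32}.
\]
\end{theorem}

This contains \cite[Theorem 1]{CMMV}, which assumes $a\ge2^{12}(\log n)^3$ and gives $r(F,t)=\Omega(bt/\log n)$ for the same $t$. The concluding remarks of~\cite{CMMV} anticipate that some logarithmic factors can often be saved through a more technical analysis.

We keep the construction of~\cite{CMMV,MaV}: place a random complete bipartite graph on the neighborhood of each $u\in U$, and then sample the vertices. Random blocks of this kind were used by Dudek and R\"odl~\cite{DR}, among others, and both steps appear in the work of Mubayi and Verstra\"ete~\cite{MuV}. The analysis in~\cite{CMMV}, also outlined in the survey~\cite{Ve}, first shows that all large vertex sets span many edges. This takes a dyadic decomposition, a martingale inequality and a union bound. The container lemma of Kohayakawa, Lee, R\"odl and Samotij~\cite{KLRS} then counts the independent sets.

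Our proof needs no information about the edge distribution. The probability that a set $I\subseteq V$ is independent is exactly $2^{|N(I)|-a|I|}$. Mubayi and Verstra\"ete~\cite{MuV} bounded this by $2^{m-a|I|}$, which is useful only when $|I|>m/a$. We sum the exact expression, using a vertex-deletion recurrence. The idea of branching on a vertex of large degree is that of Kleitman and Winston~\cite{KW}, and Buci\'c, Fox and Pham~\cite{BFP} have presented it, for a fixed graph, as an induction. The point here is to run such an induction on the expectation itself, so that choosing a vertex halves the weights of its potential neighbors instead of deleting its actual neighbors. Survival probabilities also serve as weights in \cite[Lemma 2.1]{Ch}, for a different random graph and together with a concentration inequality.

\medskip

{\bf Cycle-complete Ramsey numbers.} Applied to the generalized polygons used in~\cite{CMMV}, Theorem~\ref{main} improves both bounds of \cite[Theorem 2]{CMMV} by a factor of $\log t$. For longer odd cycles, see the work of Campos, Jenssen, Michelen, Pfender and Sahasrabudhe~\cite{CJMPS}.

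\begin{theorem}\label{cycles}
We have
\[
r(C_5,t)=\Omega\left(\frac{t^{10/7}}{(\log t)^{6/7}}\right)
\qquad\text{and}\qquad
r(C_7,t)=\Omega\left(\frac{t^{5/4}}{(\log t)^{1/2}}\right).
\]
\end{theorem}

\section{Proof of Theorem~\ref{main}}

Let $G$ be the given bipartite graph, with parts $U$ and $V$. Noting that $an=bm$, put
\[
\lambda=\frac{16(\log n)^2}{a}\le1,\qquad
\delta=\frac{a^2}{16m}=\frac{ab}{16n},\qquad
k=\frac{2\log n}{\delta}=\frac{t}{8\log n},
\]
so that $\lambda a=\delta t$. As $G$ has no $C_4$, each vertex of $V$ has $a(b-1)$ vertices at distance two, and so $n\ge a(b-1)\ge ab/2$. Hence $\delta\le1/8$, $k\ge1$ and $t\ge2^7$.

Let $\Gamma$ be an induced subgraph of $G$ and let $X=V(\Gamma)\cap V$. Give each $I\subseteq X$ the weight
\[
w_\Gamma(I)=\lambda^{|I|}\,2^{|N_\Gamma(I)|-a|I|},
\]
where $N_\Gamma(I)$ is the union of the neighborhoods in $\Gamma$ of the vertices of $I$. In particular, a single vertex $x$ has weight $w_\Gamma(x)=\lambda2^{d_\Gamma(x)-a}\le\lambda$. Define
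\[
Z(\Gamma)=\sum_{I\subseteq X}w_\Gamma(I)
\qquad\text{and}\qquad
W(\Gamma)=1+\sum_{x\in X}w_\Gamma(x),
\]
and note that $1\le W(\Gamma)\le n^2$. The quantity $Z(G)$ will control our first moment, and we bound $Z$ in terms of $W$. For $v\in X$, let $\Gamma_v$ be obtained from $\Gamma$ by deleting $v$ and its neighbors. In the next two proofs, $w$, $W$, $N$ and $d$ refer to $\Gamma$ unless another graph is named.

\begin{lemma}\label{drop}
If $W(\Gamma)>t/2$, then $W(\Gamma_v)\le(1-\delta)W(\Gamma)$ for some $v\in X$.
\end{lemma}

\begin{proof}
For $u\in V(\Gamma)\cap U$, let $s(u)=\sum_{x\in N(u)}w(x)$. A vertex of $X$ with degree less than $a-\log n$ has weight less than $1/n$, so the other vertices of $X$ have total weight at least $W-2$. Since $\log n\le a/16$ and $W>64$, it follows that
\[
\sum_u s(u)=\sum_{x\in X}w(x)d(x)\ge(a-\log n)(W-2)\ge\frac{aW}{2}.
\]
By the Cauchy--Schwarz inequality,
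\[
\sum_{x\in X}w(x)\sum_{u\in N(x)}s(u)=\sum_u s(u)^2\ge\frac{a^2W^2}{4m}=4\delta W^2.
\]
Hence some $v\in X$ has $\sum_{u\in N(v)}s(u)\ge4\delta W$. The sets $N(u)\setminus\{v\}$ with $u\in N(v)$ are disjoint, because $G$ has no $C_4$. The weights of the vertices in their union therefore sum to at least
\[
4\delta W-\lambda a=4\delta W-\delta t\ge2\delta W.
\]
On passing to $\Gamma_v$, each of these vertices loses one neighbor, and so half its weight. No weight increases, so $W$ falls by at least $\delta W$.
\end{proof}

\begin{lemma}\label{sum}
Every induced subgraph $\Gamma$ of $G$ satisfies $Z(\Gamma)\le e^{t/2}\,W(\Gamma)^k$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. Suppose first that $W\le t/2$, which covers the case $X=\emptyset$. Since $|N(I)|\le\sum_{x\in I}d(x)$, we have $w(I)\le\prod_{x\in I}w(x)$, and so
\[
Z(\Gamma)\le\prod_{x\in X}(1+w(x))\le e^{W}\le e^{t/2}W^k.
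\]
Otherwise, take $v$ from Lemma~\ref{drop}. As $(1-\delta)^k\le2^{-\delta k}=n^{-2}\le1/W$, we have $W(\Gamma_v)^k\le W^{k-1}$. For $I\subseteq X\setminus\{v\}$, we have $|N(I\cup\{v\})|=d(v)+|N_{\Gamma_v}(I)|$, and thus $w(I\cup\{v\})=w(v)\,w_{\Gamma_v}(I)$. Separating the sets that avoid $v$ from those that contain it gives
\[
Z(\Gamma)=Z(\Gamma-v)+w(v)Z(\Gamma_v).
\]
Now $W(\Gamma-v)=W-w(v)$, so the induction hypothesis yields
\[
e^{-t/2}Z(\Gamma)\le(W-w(v))^k+w(v)W^{k-1}\le(W-w(v))W^{k-1}+w(v)W^{k-1}=W^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Color the edges of $G$ red or blue, uniformly and independently. Let $H$ be the graph on $V$ in which $x$ and $y$ are adjacent if they have a common neighbor $u$ in $G$ such that $ux$ and $uy$ have different colors.

We first check that $H$ is $F$-free. Two vertices have at most one common neighbor in $G$, so the graphs $H[N_G(u)]$ with $u\in U$ are bipartite, partition $E(H)$, and pairwise share at most one vertex. If $H$ contained a copy of $F$, then intersecting it with these graphs and discarding the edgeless intersections would give a splitting of $F$. The corresponding vertices $u$, together with the vertices of the copy, would span the incidence graph of this splitting in $G$, which is forbidden.

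A set $I\subseteq V$ is independent in $H$ exactly when, for each $u\in N_G(I)$, the edges from $u$ to $I$ all have the same color. This has probability
\[
\prod_{u\in N_G(I)}2^{1-|N_G(u)\cap I|}=2^{|N_G(I)|-a|I|}.
\]
Now keep each vertex of $H$ with probability $\lambda/2$, independently of all other choices. The probability that $I$ is independent and all its vertices are kept is $2^{-|I|}w_G(I)$. By Lemma~\ref{sum}, the expected number of such sets of order $\lfloor t\rfloor$ is at most
\[
2^{1-t}Z(G)\le2^{1-t}e^{t/2}n^{2k}=2\,(e^2/8)^{t/4}<1,
\]
where we used $n^{2k}=2^{t/4}$ and $t\ge2^7$. The expected number of kept vertices is $\lambda n/2=bt/32$. After one vertex is removed from each of these independent sets, some outcome therefore leaves more than $bt/32-1$ vertices. They induce an $F$-free graph with no independent set of order $\lfloor t\rfloor$, so $r(F,t)>bt/32$.
\end{proof}

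\section{Proof of Theorem~\ref{cycles}}

The deduction follows~\cite{CMMV}. We use the existence, for each odd power $q$ of $2$, of a generalized hexagon of order $(q,q^3)$ and a generalized octagon of order $(q,q^2)$; see~\cite{vM}. Their incidence graphs are $(m,n,a,b)$-graphs with $a=q+1$ and $n=\Theta(q^{11})$. The first has $b=q^3+1$ and girth $12$, and the second has $b=q^2+1$ and girth $16$.

\begin{proof}[Proof of Theorem~\ref{cycles}]
A splitting of $C_{2\ell+1}$ has at least two members, as its members are bipartite. Go round the cycle, listing alternately the vertices at which we pass from one member to another and the members we enter. This gives a closed trail of length at most $4\ell+2$ in the incidence graph of the splitting. Hence every bipartite graph of girth greater than $4\ell+2$ is $\mathcal{L}(C_{2\ell+1})$-free.

For large $q$, Theorem~\ref{main} applied to the hexagon now gives $r(C_5,t_q)>q^3t_q/32$, where $t_q=\Theta(q^7(\log q)^2)$. Given a large $t$, take the largest odd power $q$ of $2$ with $t_q\le t$. Then $t_q=\Theta(t)$ and $q=\Theta(t^{1/7}/(\log t)^{2/7})$, and the first bound follows from $r(C_5,t)\ge r(C_5,t_q)$. The octagon gives $r(C_7,t_q)>q^2t_q/32$ with $t_q=\Theta(q^8(\log q)^2)$, and the second bound follows in the same way.
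\end{proof}

\section{Concluding remarks}

$\bullet$ The Hermitian unital provides an $\mathcal{L}(K_4)$-free $(q^3+1,\,q^4-q^3+q^2,\,q+1,\,q^2)$-graph for every prime power $q$; see~\cite{CMMV,MaV}. Here $t=\Theta(q(\log q)^2)$, so Theorem~\ref{main} gives $r(K_4,t)=\Omega(t^3/(\log t)^4)$. Section~2 can thus replace the whole probabilistic part of~\cite{MaV}, with no loss in the power of the logarithm.

\bigskip

\noindent$\bullet$ The factor $(\log n)^2$ in $t$ has a visible source. The induction needs $(1-\delta)^k\le1/W$, which makes $k$ of order $\delta^{-1}\log n$, and the first moment needs $2^t$ to exceed $W(G)^k$, which costs a second logarithm. The same loss occurs in the container lemma used in~\cite{CMMV,MaV}, and our argument does not remove it.

\end{document}
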